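\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uw}{\underline w}

\begin{document}

\title{Optimal convergence to generalized traveling waves for the mean curvature flow with periodic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study periodic graphs moving by mean curvature with a Lipschitz periodic forcing term, under the variational condition of Cesaroni and Novaga. We prove that, in the frame moving with the maximal speed, every solution converges to a single generalized traveling wave with maximal support. No subsequence and no time-dependent shift is needed. The convergence holds at an algebraic rate, whose exponent depends only on the speed and on the Lipschitz constant of the forcing. We show that this exponent is optimal in every dimension, so that exponential convergence fails in general.
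\end{abstract}

\section{Introduction}

This paper concerns the behavior for large times of graphs moving by mean curvature in a fibered periodic medium, that is, of the solutions to
\begin{equation}\label{flow}
\left\{\begin{array}{ll}
u_t=\sqrt{1+|Du|^2}\left({\rm div}\left(\dfrac{Du}{\sqrt{1+|Du|^2}}\right)+g(y)\right)&\text{in }(0,+\infty)\times\T^n\\
u(0,\cdot)=u_0&\text{in }\T^n,
\end{array}\right.
\end{equation}
where $\T^n=\R^n/\Z^n$, and $g$, $u_0$ are Lipschitz continuous. The forcing term may change sign, and we only require that
\begin{equation}\label{gcond}
\int_A g\,dy>\Per(A,\T^n)\qquad\text{for some }A\subseteq\T^n.
\end{equation}
This is the case, for instance, whenever $g$ has positive average.

Under additional restrictions on $g$, the equation has classical traveling waves $\psi(y)+ct$ (see \cite{ls,dky,cls,cn}). In general it has none, and the oscillation of $u$ may grow linearly in time even if $g>0$ \cite{cm}. Building on the variational method of \cite{mu}, Cesaroni and Novaga \cite{cn} showed that \eqref{gcond} determines a speed $c>0$ and a family of \emph{generalized traveling waves}. Their profiles are finite on some components of an open set $E$, the maximal support, and equal $-\infty$ elsewhere. They proved that
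\[
-C\le\max u(t,\cdot)-ct\le C+\frac{\log(1+t)}{c},
\]
and that $u(t,\cdot)-\max u(t,\cdot)$ converges to generalized waves along subsequences \cite[Prop. 4.6, Thm. 4.7]{cn}. This leaves open whether the logarithmic drift occurs, whether the limit depends on the subsequence, which components of $E$ carry it, and how fast it is approached.

To our knowledge, convergence of $u-ct$ has so far been obtained only when a classical wave exists: see \cite[Cor. 4.9]{cn}, \cite{cmn} for Neumann conditions, and the recent work \cite{gm} for contact angle conditions. When there is no classical wave and $g>0$, Gao and Kim \cite{gk} identified the head and tail speeds of the front and constructed traveling sub- and supersolutions. For reaction-diffusion equations in cylinders, the corresponding variational waves attract exponentially fast under generic assumptions \cite{mn}.

We answer all the questions above, in every dimension and with no assumption beyond \eqref{gcond}. In Theorem \ref{main} we show that there is a generalized wave $\psi$, finite on the whole of $E$, such that
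\[
e^{c(u(t,\cdot)-ct)}\longrightarrow e^{c\psi}\qquad\text{uniformly in }\T^n,\text{ as }t\to+\infty.
\]
Moreover, let $L$ be the Lipschitz constant of $g$, and set
\begin{equation}\label{gamma}
k_*:=\frac{\sqrt{c^2+4L}-c}{2},\qquad\gamma_*:=\frac{c}{k_*}\in(0,+\infty].
\end{equation}
Then for every $\gamma<\gamma_*$ we have
\[
\begin{array}{ll}
u(t,\cdot)-ct=\psi+O(t^{-\gamma})&\text{locally in }\mc C^{2+\alpha}(E),\\[3pt]
u(t,\cdot)-ct\le-\dfrac\gamma c\log t+O(1)&\text{locally uniformly in }\T^n\setminus\overline E.
\end{array}
\]

In Theorem \ref{sharp} we prove that both estimates are optimal: for every $n$ and every prescribed finite value of $\gamma_*$, there is a forcing term of class $\mc C^2$ for which both fail for all $\gamma>\gamma_*$. We do not decide whether they hold at the endpoint $\gamma=\gamma_*$. The strict inequality in \eqref{gcond} is also needed, since a logarithmic drift does occur in the borderline case (Remark \ref{border}).

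The proofs rest on a calibration of the weighted area functional. In Section \ref{secreg} it yields a monotone quantity which rules out the drift. In Section \ref{secconv} it yields a distance from each wave which decreases along the flow. The rate comes from a weighted Poincar\'e inequality on the evolving graphs (Proposition \ref{poincare}). We use no regularity of $\partial E$, which may be singular in high dimension.

Several ingredients come from earlier work. The weighted energy is that of \cite{mu,cn}. The tilt with respect to a calibration is used as a relative entropy in \cite{fhls}, and the monotonicity of the distance from each minimizer is the classical route to convergence for convex gradient flows \cite{br}. Our gradient bound follows the method of \cite{ko,eh,ss} (see also \cite[Prop. 3.1]{gm}), keeping track of the exponent. Integral estimates for the logarithm of the slope go back to \cite{bdm}.

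\section{Notation and preliminary results}

Integrals are over $\T^n$ unless otherwise stated, and $e^{-\infty}=0$. We denote by $C$ and $\delta$ positive constants which may depend on $g$, $u_0$ and on fixed exponents, but not on time. For $c>0$ and $\Phi\in W^{1,1}(\T^n)$ we set
\[
T\Phi:=(-D\Phi,c\Phi)\in\R^{n+1},\qquad G(\Phi):=\int\big(|T\Phi|-g\Phi\big)\,dy.
\]
The functional $G$ extends by relaxation to nonnegative $BV$ functions, and is lower semicontinuous in $L^1$. We use the following results from \cite[Thm. 2.3, Props. 3.1, 3.7, 3.10, Lemmas 4.1, 4.3]{cn}.

\begin{theorem}[Cesaroni--Novaga]\label{known}
Assume \eqref{gcond}, and let $\alpha\in(0,1)$.
\begin{itemize}
\item[i)] There is a unique $c>0$ such that $G(\Phi)\ge0$ for all $0\le\Phi\in BV(\T^n)$, with equality for some $\Phi\not\equiv0$.
\item[ii)] There are an open set $E={\rm int}\,\overline E$, with finitely many components $E_1,\dots,E_J$, and a solution $\psi_0\in\mc C^{2+\alpha}_{\rm loc}(E)$, bounded above, to
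\begin{equation}\label{wave}
-{\rm div}\left(\frac{D\psi}{\sqrt{1+|D\psi|^2}}\right)=g-\frac{c}{\sqrt{1+|D\psi|^2}}\qquad\text{in }E,
\end{equation}
such that $G(e^{c\psi_0}\chi_E)=0$. Every $\Phi\ge0$ with $G(\Phi)=0$ is a linear combination of the functions $e^{c\psi_0}\chi_{E_i}$.
\item[iii)] Problem \eqref{flow} has a unique solution, of class $\mc C^{1+\alpha/2,2+\alpha}$ for $t>0$ (this does not require \eqref{gcond}). For $t\ge1$, the function $w:=u-ct$ satisfies $|w_t|\le C$ in $\T^n$ and $w\ge\psi_0-C$ in $E$.
\end{itemize}
\end{theorem}

From now on $c$ is this speed, and until Section \ref{secopt} we take $t\ge1$. We call \emph{maximal wave} any function which equals $\psi_0$ plus a real constant on each $E_i$, and $-\infty$ outside $E$. We let
\[
v:=\sqrt{1+|Dw|^2},\quad\omega:=\frac1v,\quad\nu:=\omega\,(-Dw,1),\quad V:=\omega w_t,\quad d\mu:=e^{cw}v\,dy.
\]
Then \eqref{flow} reads $H:=-{\rm div}(\omega Dw)=g-c\omega-V$. In particular $|H|\le C$, and
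\begin{equation}\label{weak}
-\int V\Phi\,dy=\int(\nu\cdot T\Phi-g\Phi)\,dy\qquad\text{for all }\Phi\in W^{1,1}(\T^n).
\end{equation}
Since $Te^{cw}=ce^{cw}v\,\nu$, the energy $\mc E(t):=G(e^{cw(t,\cdot)})$ satisfies
\begin{equation}\label{energy}
\mc E=-\int\omega V\,d\mu,\qquad\mc E'=-c\,\mc D,\qquad\text{where }\mc D:=\int V^2d\mu.
\end{equation}

\begin{lemma}
For all $s\in\R$, $0\le\eta\in\mc C^1(\T^n)$, $\bar y\in\T^n$ and small $r>0$ we have
\begin{gather}
\mu(\{w<s\})\le Ce^{cs},\qquad\int\eta^2d\mu\le C_\eta\int\eta\,e^{cw}dy,\label{area}\\
e^{cw(t,\bar y)}\le C_r\int_{B_r(\bar y)}e^{cw}dy.\label{sup}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{area}, take $\varphi=\min(e^{cw},e^{cs})$ and $\varphi=\eta^2e^{cw}$ in the identity $\int\omega Dw\cdot D\varphi\,dy=\int H\varphi\,dy$, and use $v\le1+\omega|Dw|^2$.

Estimate \eqref{sup} follows from the usual density bound. Let $m(r)>0$ be the volume of the part of the subgraph of $w$ lying in the ball of radius $r$ centered at $(\bar y,w(t,\bar y))$. Extend $\nu$ constantly in the vertical direction. By the divergence theorem, the area of the graph in this ball is at most $m'+Cm$ for a.e. $r$. The isoperimetric inequality gives $\delta m^{n/(n+1)}\le2m'+Cm$, so that $m(r)\ge\delta r^{n+1}$ for small $r$. Finally, $\int_{B_r(\bar y)}e^{cw}dy\ge c\,e^{c(w(t,\bar y)-r)}m(r)$.
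\end{proof}

We regard functions on $\T^n$ also as functions on the graph of $w(t,\cdot)$, and we denote by $\nabla$ and $\Delta$ the gradient and the Laplacian of the graph. Thus
\[
\omega|Df|\le|\nabla f|\le|Df|,\qquad|\nabla w|^2=1-\omega^2,\qquad|\nabla g\cdot\nabla w|=\omega^2|Dg\cdot Dw|\le L\omega.
\]
On a smooth graph with second fundamental form ${\rm II}$ one has
\begin{equation}\label{geom}
\Delta w=-H\omega,\qquad\Delta\omega=\nabla H\cdot\nabla w-|{\rm II}|^2\omega.
\end{equation}
The operator $\mc L:=\Delta+c\nabla w\cdot\nabla$ is symmetric with respect to $\mu$, and $|\mc Lw-c|\le C\omega$.

\begin{lemma}
For every $0\le\varphi\in W^{1,1}(\T^n)$,
\begin{equation}\label{jacobi}
-\int\nabla\omega\cdot\nabla\varphi\,d\mu\le L\int\omega\varphi\,d\mu+C\int|V|\,(\varphi+|\nabla\varphi|)\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
By approximation, \eqref{geom} holds in the sense of distributions on graphs of class $\mc C^2$. Inserting $H=g-c\omega-V$ we get $\mc L\omega\le L\omega-\nabla V\cdot\nabla w$. When tested with $\varphi\,d\mu$, the last term gives $\int V(\nabla\varphi\cdot\nabla w+\varphi\mc Lw)\,d\mu$, and \eqref{jacobi} follows.
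\end{proof}

\section{Uniform bounds and regularity of generalized traveling waves}\label{secreg}

We start by constructing a calibration on the whole torus (compare \cite[Rem. 3.12]{cn}).

\begin{lemma}\label{calib}
There is $X\in L^\infty(\T^n;\R^{n+1})$, with $|X|=1$ and $h:=X_{n+1}\ge0$, such that
\[
\sigma(\Phi):=\int(X\cdot T\Phi-g\Phi)\,dy\ge0\qquad\text{for all }0\le\Phi\in W^{1,1}(\T^n).
\]
\end{lemma}

\begin{proof}
For $Y\in L^1(\T^n;\R^{n+1})$ let $P(Y):=\inf_{\Phi\ge0}\int(|Y+T\Phi|-g\Phi)\,dy$. Since $G\ge0$, we have $|P(Y)|\le\|Y\|_{L^1}$, and $P$ is sublinear. By the Hahn--Banach theorem there is $X$ with $|X|\le1$ and $\int X\cdot Y\,dy\le P(Y)$ for all $Y$. The choice $Y=-T\Phi$ gives $\sigma(\Phi)\ge0$. This inequality is preserved if we increase $X_{n+1}$ to $(1-\sum_{i\le n}X_i^2)^{1/2}$.
\end{proof}

We fix any such $X$. Then $G(\Phi)=\int(|T\Phi|-X\cdot T\Phi)\,dy+\sigma(\Phi)$, and in particular
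\begin{equation}\label{tilt}
\mc E=\frac c2\int|\nu-X|^2d\mu+\sigma(e^{cw}).
\end{equation}
Since $\omega^2\le2\omega h+|\nu-X|^2$, for every measurable set $U$ we obtain
\begin{equation}\label{om2}
\int_U\omega^2d\mu\le2\int_Uhe^{cw}dy+\frac2c\,\mc E.
\end{equation}

\begin{proposition}\label{bounded}
We have $w\le C$, and $\mc E(t)\to0$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
By \eqref{energy} and \eqref{tilt},
\begin{align*}
\frac d{dt}\int he^{cw}dy&=c\int(h-\omega)V\,d\mu-c\,\mc E\\
&\le\frac{c^2}4\int|\nu-X|^2d\mu+\mc D-c\,\mc E\le\mc D-\frac c2\,\mc E.
\end{align*}
Therefore
\[
\frac d{dt}\left(\int he^{cw}dy+\frac{\mc E}c\right)\le-\frac c2\,\mc E.
\]
Hence $\int he^{cw}dy\le C$, and the nonincreasing function $\mc E\ge0$ is integrable, so it tends to zero. By \eqref{om2} and the identity $c\,\mu(\T^n)=\mc E+\int ge^{cw}dy$,
\[
\left(\int e^{cw}dy\right)^2\le\mu(\T^n)\int\omega^2d\mu\le C\left(1+\int e^{cw}dy\right).
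\]
Thus $\int e^{cw}dy\le C$, and we conclude by \eqref{sup}.
\end{proof}

Note that $k_*$ in \eqref{gamma} is the nonnegative root of $k^2+ck=L$.

\begin{proposition}\label{gradient}
For every $k>k_*$ we have $v\,e^{kw}\le C$ in $[1,+\infty)\times\T^n$.
\end{proposition}

\begin{proof}
Assume first that $g$ and $w(1,\cdot)$ are smooth. Let $\partial_t^\perp$ be the derivative along the normal motion of the graph of $u$, which has velocity $g-H$. Then $\partial_t^\perp\nu=-\nabla(g-H)$ and $\partial_t^\perp w=(g-H)\omega-c$, so that \eqref{geom} gives
\[
(\partial_t^\perp-\Delta)\omega\ge-L\omega,\qquad(\partial_t^\perp-\Delta)e^{kw}=e^{kw}\big(k(g\omega-c)-k^2(1-\omega^2)\big).
\]
Let $q$ be the maximum of $ve^{kw}$ on $[1,t_1]\times\T^n$, and suppose that it is attained at a time $t>1$. At that point $e^{kw}-q\omega$ attains its maximum, which is zero. Hence $(\partial_t^\perp-\Delta)(e^{kw}-q\omega)\ge0$ there, which implies
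\[
0<k^2+ck-L\le(k\|g\|_\infty+k^2)\,\omega.
\]
So $q\le C\max_{[1,t_1]\times\T^n}e^{kw}$, with $C$ depending only on $k,c,L,\|g\|_\infty$.

In the general case we mollify $g$ and $w(1,\cdot)$, keeping $c$ fixed. This does not increase $L$ or $\|g\|_\infty$. By comparison, the corresponding solutions converge to $w$ uniformly on $[1,t_1]\times\T^n$, so the bound passes to the limit. By Proposition \ref{bounded} it is independent of $t_1$.
\end{proof}

\begin{corollary}\label{limits}
Every sequence $t_j\to+\infty$ has a subsequence along which $e^{cw}\to e^{c\psi}$ uniformly in $\T^n$, for some maximal wave $\psi$. Every maximal wave tends to $-\infty$ at all points of $\partial E$, and for $k>k_*$ it satisfies
\begin{equation}\label{Xpsi}
X=h\,(-D\psi,1),\qquad e^{k\psi}\le Ch\qquad\text{a.e. in }E.
\end{equation}
\end{corollary}

\begin{proof}
The functions $e^{kw(t,\cdot)}$ are uniformly bounded and Lipschitz continuous. Hence, along a subsequence, $e^{cw}$ converges uniformly to some $\Psi=e^{c\psi}$, with $e^{k\psi}$ Lipschitz continuous. By semicontinuity $G(\Psi)=0$. Theorem \ref{known}, the continuity of $\Psi$ and the equality $E={\rm int}\,\overline E$ then show that $\{\Psi>0\}=E$ and that $\psi$ is a maximal wave.

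The functions $(\Psi-\tau)_+$ are Lipschitz continuous and $\int_E|D\Psi|\,dy<+\infty$. Letting $\tau\downarrow0$ we get $\Psi\in W^{1,1}(\T^n)$. Now $G(\Psi)=0$ forces $X\cdot T\Psi=|T\Psi|$ a.e., which is the identity in \eqref{Xpsi}. It gives $h=(1+|D\psi|^2)^{-1/2}$, and the inequality follows from the Lipschitz bound on $e^{k\psi}$. These properties are preserved when constants are added on each $E_i$.
\end{proof}

Observe also that $w$ and $Dw$ are bounded on compact subsets of $E$, uniformly in time.

\subsection{A weighted Poincar\'e inequality}

We fix balls $B_i\Subset E_i$, with union $B$, and exponents
\begin{equation}\label{expo}
k>k_*,\qquad\eps\in(0,1),\qquad\kappa:=(1+\eps)k,\qquad a:=c+\kappa.
\end{equation}

\begin{proposition}\label{poincare}
There are $C$ and $t_0$ such that, for all $t\ge t_0$ and all $f\in H^1(\T^n)$ with $0\le f\le1$ and $f=1$ outside $E$,
\[
\int e^{aw}f^2dy\le C\mc R,\qquad\text{where}\quad\mc R:=\int e^{(c+k)w}|\nabla f|^2dy+\int_Bf^2dy+\mc D(t).
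\]
\end{proposition}

\begin{proof}
\emph{Step 1: an estimate with a lower order term.} For $s\in[-\infty,+\infty)$ let $\phi(z):=(e^{\kappa z/2}-e^{\kappa s/2})_+^2$. This function is locally $\mc C^{1,1}$, and
\[
\kappa^2\phi\le\kappa\phi'\le\phi''\le\kappa^2e^{\kappa z}\chi_{\{z>s\}}.
\]
Below, $\phi$ and its derivatives are evaluated at $w$. We set
\[
\rho:=\omega^{1-\eps},\qquad\ell:=|\nabla\log\omega|,\qquad\Theta:=\rho\,e^{aw}f^2,\qquad\Theta_s:=\rho\,\phi\,e^{cw}f^2,
\]
so that $\Theta_{-\infty}=\Theta$. We claim that, with $C$ independent of $s$ and $f$,
\begin{equation}\label{step1}
\int\big(v\,\Theta_s+|D\Theta_s|\big)\,dy\le C\mc R+C\int_{\{w>s\}}\Theta\,dy.
\end{equation}
We apply \eqref{jacobi} to $\varphi=\omega^{-\eps}\phi f^2$, for which
\[
-\nabla\omega\cdot\nabla\varphi\ge\eps\rho\phi f^2\ell^2-\frac{f^2}{1-\eps}\nabla\rho\cdot\nabla\phi-2\rho\phi\ell f|\nabla f|.
\]
We integrate the middle term by parts, and use
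\[
\mc L\phi=\phi''(1-\omega^2)+\phi'\mc Lw\ge(\kappa+c)\phi'-C\omega e^{\kappa w}\chi_{\{w>s\}}.
\]
Note that $\omega\rho e^{\kappa w}f^2d\mu=\Theta\,dy$, that $L\phi\le L\phi'/\kappa$, and that $\delta_0:=\kappa+c-L/\kappa>0$ because $\kappa>k_*$. We obtain
\begin{align*}
\int\rho f^2(\eps\phi\ell^2+\delta_0\phi')\,d\mu\le{}&C\int_{\{w>s\}}\Theta\,dy+C\int\rho\phi\,v|V||\nabla f|\,d\mu\\
&+C\int\rho f(\phi'+\phi\ell)\big(|\nabla f|+v|V|\big)\,d\mu.
\end{align*}
By Proposition \ref{gradient} we have $\rho e^{\kappa w}\le C\omega e^{kw}$ and $\rho e^{\kappa w}v^2\le C$, whence
\[
\int\rho e^{\kappa w}\big(|\nabla f|^2+v^2V^2\big)\,d\mu\le C\mc R.
\]
Young's inequality then bounds $\int\rho f^2(\phi\ell^2+\phi')\,d\mu$ by the right-hand side of \eqref{step1}. The claim follows, since $|D\Theta_s|\le v|\nabla\Theta_s|$ implies
\[
\big(v\,\Theta_s+|D\Theta_s|\big)\,dy\le C\rho\,\big(f^2\phi\ell^2+f^2\phi'+\phi|\nabla f|^2\big)\,d\mu.
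\]

\emph{Step 2: normalization.} Suppose that the statement is false. Then there are $t_j\to+\infty$ and $f_j$ such that $\mc R=o\big(\int e^{aw}f^2dy\big)$. We mostly omit the index $j$. Since $e^{aw}f^2\le v\Theta$, estimate \eqref{step1} with $s=-\infty$ gives $\mc R=o\big(\int\Theta\,dy\big)$. Define
\[
e^{az_j}:=\int\Theta\,dy,\qquad\tilde w:=w-z_j,\qquad\tilde\Theta:=e^{-az_j}\Theta=\rho\,e^{a\tilde w}f^2.
\]
By \eqref{step1}, $\tilde\Theta$ is bounded in $BV(\T^n)$, so we may assume that it converges in $L^1$.

On a smooth connected open set $U$ with $B_i\subset U\Subset E_i$, the usual Poincar\'e inequality gives $\int_Uf^2dy\le C_U\mc R$. Hence the limit of $\tilde\Theta$ vanishes on $E$, that is, $\int_E\tilde\Theta\,dy\to0$. It follows that $e^{az_j}\le2\int_{\T^n\setminus E}e^{aw}dy$ for large $j$, and the last integral tends to zero by Corollary \ref{limits}. Therefore
\begin{equation}\label{step2}
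z_j\to-\infty,\qquad\tilde w\to+\infty\ \text{ pointwise in }E,\qquad e^{-cz_j}\mc D\le e^{-az_j}\mc R\to0.
\end{equation}

\emph{Step 3: an upper bound outside $E$.} For $s\ge0$ let
\[
I(s):=\limsup_j\int_{\{\tilde w>s\}}\tilde\Theta\,dy,\qquad m(s):=\limsup_j|\{\tilde w>s\}\setminus E|.
\]
The set $E$ does not contribute to $I$, and outside $E$ we have $v\tilde\Theta\ge e^{a\tilde w}$. By \eqref{step1}, H\"older's inequality and the embedding $BV(\T^n)\subset L^{(n+1)/n}(\T^n)$, we get $m(s)\le Ce^{-as}$ and $I(s)\le Cm(s)^{1/(n+1)}$. So $I(s)\to0$ as $s\to+\infty$.

For $\eta\in(0,1]$ we have $\Theta_{z_j+s}\ge\delta\eta^2\Theta$ on $\{\tilde w>s+\eta\}$. Using \eqref{step1} at the level $z_j+s$, we obtain in the same way
\[
m(s+\eta)\le C\eta^{-2}I(s),\qquad I(s+\eta)\le C\eta^{-2}I(s)\,m(s+\eta)^{\frac1{n+1}}\le C\eta^{-4}I(s)^{1+\frac1{n+1}}.
\]
The De Giorgi--Stampacchia iteration with $\eta=2^{-i}$, $i\ge1$, shows that $I(s+1)=0$ as soon as $I(s)$ is small enough. Hence $I(R)=m(R)=0$ for some $R>0$. By \eqref{step2},
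\begin{equation}\label{gap}
|\{R<\tilde w<R+1\}|\to0.
\end{equation}
From now on constants may depend on $R$. On $\{\tilde w\le R\}$ we have $\tilde\Theta\le C(\omega e^{c\tilde w})^{1-\eps}$, and the integral of $\tilde\Theta$ over this set tends to $1$. By H\"older's inequality,
\begin{equation}\label{mass}
\liminf_j\int_{\{\tilde w\le R\}}\omega\,e^{c\tilde w}dy>0.
\end{equation}

\emph{Step 4: construction of a wave outside $E$.} For $\tau\in(0,1)$ let $N_\tau:=\log(1+1/\tau)$ and
\[
\chi:=\min\big((R+1-\tilde w)_+,1\big),\qquad\zeta:=\frac{\log(1+\omega/\tau)}{N_\tau},\qquad\Phi:=e^{c\tilde w}\chi\zeta.
\]
Then $\omega\le\zeta\le1$ by concavity, and $\zeta\le\omega/(\tau N_\tau)$. Since $Te^{c\tilde w}$ is a positive multiple of $\nu$, \eqref{weak} gives
\begin{align*}
G(\Phi)&=\int\big(|T\Phi|-\nu\cdot T\Phi-V\Phi\big)\,dy\\
&\le\int|V|\Phi\,dy+2\int e^{c\tilde w}\zeta|D\chi|\,dy+2\int e^{c\tilde w}\chi|D\zeta|\,dy.
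\end{align*}
By \eqref{area}, $\mu(\{\chi>0\})\le Ce^{cz_j}$. So the first integral on the right is at most $C(e^{-cz_j}\mc D)^{1/2}$, which tends to zero by \eqref{step2}. The second one tends to zero by \eqref{gap}, because $\zeta|Dw|\le1/(\tau N_\tau)$. For the third one, \eqref{jacobi} with $\varphi=\chi^2/(\omega+\tau)$ and Young's inequality give
\[
\int\chi^2|\nabla\log(\omega+\tau)|^2d\mu\le C\mu(\{\chi>0\})+C\tau^{-2}\mc D,
\]
and thus
\[
\int e^{c\tilde w}\chi|D\zeta|\,dy\le\frac{e^{-cz_j}}{N_\tau}\int\chi|\nabla\log(\omega+\tau)|\,d\mu\le\frac{C}{N_\tau}+o(1).
\]
We have shown that $\limsup_jG(\Phi)\le C/N_\tau$, with $C$ independent of $\tau$.

Letting $\tau=\tau_j\to0$ slowly enough, we get uniformly bounded functions $\Phi_j\ge0$ with $G(\Phi_j)\to0$. They are bounded in $BV$, so a subsequence converges in $L^1$ to some $\Phi_\infty$ with $G(\Phi_\infty)=0$. By \eqref{mass} we have $\Phi_\infty\not\equiv0$, while $\Phi_\infty=0$ in $E$ by \eqref{step2}. This contradicts Theorem \ref{known} ii).
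\end{proof}

\section{Stability and long-time behavior}\label{secconv}

Let $\psi$ be one of the subsequential limits given by Corollary \ref{limits}. For $\lambda\in[-1,1]^J$ we set
\[
\theta:=w-\psi-\lambda_i\ \text{ in }E_i,\qquad\theta:=+\infty\ \text{ outside }E.
\]
By Theorem \ref{known} iii) we have $\theta\ge-M$, with $M$ independent of $t$ and $\lambda$. At each time, $\{\theta\le1\}$ is a compact subset of $E$. Fix $p\in(1,2)$ and define
\[
\beta(s):=\begin{cases}\min(s,1)^{p-1}&s\ge0\\-|s|^{p-1}e^{-2cs}&s<0,\end{cases}\qquad b(s):=\int_0^se^{c(r-s)}\beta(r)\,dr,
\]
with $\beta(+\infty)=1$ and $b(+\infty)=1/c$. Then $b'+cb=\beta$. On $[-M,+\infty]$ the function $\beta$ is bounded,
\begin{equation}\label{b}
\delta\min(|s|,1)^p\le b(s)\le C\min(|s|,1)^p,
\end{equation}
and for $s\ne0,1$ we have
\begin{equation}\label{beta}
c\beta(s)+\beta'(s)\ge\delta,\qquad\beta'(s)\ge(p-1)|s|^{p-2}\chi_{\{s<1\}}.
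\end{equation}
We measure the distance from the shifted wave, and its dissipation, by
\begin{align*}
Y_\lambda(t)&:=\int h\,e^{cw}\,b(\theta)\,dy,\\
S_\lambda(t)&:=\mc E(t)+\int_{\{\theta<1,\ \theta\ne0\}}|\theta|^{p-2}|\nu-X|^2\,\frac{e^{cw}}h\,dy.
\end{align*}

\begin{lemma}\label{lyap}
There are $C_1,\delta>0$, independent of $\lambda$, such that $Z_\lambda:=Y_\lambda+C_1\mc E$ satisfies
\[
Z_\lambda'\le-\delta\,(S_\lambda+\mc D).
\]
\end{lemma}

\begin{proof}
Let $\Phi:=e^{cw}\beta(\theta)$. By \eqref{tilt},
\begin{equation}\label{Yprime}
Y_\lambda'=\int V\Phi\,dy+\int(h-\omega)\beta(\theta)V\,d\mu\le\int V\Phi\,dy+C\sqrt{\mc E\mc D}.
\end{equation}
To estimate $\int V\Phi\,dy$, replace for a moment $\beta$ by its linear interpolation on $[-\eta,\eta]$. Then $\Phi-e^{cw}$ is Lipschitz continuous with compact support in $E$, so that $\sigma(\Phi)=\sigma(e^{cw})$ by \eqref{wave} and \eqref{Xpsi}. In $E$ we have $(-D\theta,0)=v\nu-X/h$, and hence
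\[
T\Phi=e^{cw}\left((c\beta+\beta')\,v\,\nu-\frac{\beta'}h\,X\right).
\]
This also holds outside $E$, if the terms containing $\beta'$ are read as zero. From \eqref{weak} we obtain
\begin{align*}
-\int V\Phi\,dy&=\int(\nu-X)\cdot T\Phi\,dy+\sigma(\Phi)\\
&=\frac12\int\left(c\beta+\beta'+\beta'\frac\omega h\right)|\nu-X|^2d\mu+\sigma(e^{cw}).
\end{align*}
The corners of $\beta$ play no role, since $\nu=X$ a.e. on each finite level set of $\theta$. We now let $\eta\to0$, using Fatou's lemma for the terms with $\beta'\ge0$. By \eqref{beta} and \eqref{tilt}, we get $-\int V\Phi\,dy\ge\delta S_\lambda$ for the original $\beta$. Then \eqref{Yprime} gives $Y_\lambda'\le-\frac\delta2S_\lambda+C\mc D$, and we conclude by \eqref{energy}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $n\ge1$, let $g$ and $u_0$ be Lipschitz continuous on $\T^n$, and assume \eqref{gcond}. Let $u$ be the solution to \eqref{flow}. Then there is a maximal wave $\psi$ such that
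\begin{equation}\label{conv}
e^{c(u(t,\cdot)-ct)}\longrightarrow e^{c\psi}\qquad\text{uniformly in }\T^n,\text{ as }t\to+\infty.
\end{equation}
Moreover, let $0<\gamma<\gamma_*$, with $\gamma_*$ as in \eqref{gamma}, let $\alpha\in(0,1)$, and let $U\Subset E$ and $U'\Subset\T^n\setminus\overline E$ be open sets. Then there is $C>0$ such that, for all $t\ge1$,
\begin{gather}
\|u(t,\cdot)-ct-\psi\|_{\mc C^{2+\alpha}(\overline U)}\le C\,t^{-\gamma},\label{inside}\\
\sup_{U'}\,\big(u(t,\cdot)-ct\big)\le C-\frac\gamma c\log t.\label{outside}
\end{gather}
\end{theorem}

\begin{proof}
\emph{Step 1: convergence.} By dominated convergence, $Z_0\to0$ along the sequence defining $\psi$. By Lemma \ref{lyap}, $Z_0(t)\to0$ as $t\to+\infty$. Any other subsequential limit $\tilde\psi$ therefore satisfies $\int_Ehe^{c\tilde\psi}b(\tilde\psi-\psi)\,dy=0$, so that $\tilde\psi=\psi$. This proves \eqref{conv}.

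\emph{Step 2: choice of the shifts.} Choose $p$ and the exponents \eqref{expo} so that $\gamma<c/(p\kappa)$. Let
\[
Z(t):=\min_{\lambda\in[-1,1]^J}Z_\lambda(t),
\]
and let $\lambda(t)$ attain the minimum. Each $Z_\lambda$ decreases to $\sum_ib(-\lambda_i)\int_{E_i}he^{c\psi}dy$. Hence, by \eqref{b},
\begin{equation}\label{shift}
\delta|\lambda(t)|^p\le Z(t)\le Z_0(t)\to0.
\end{equation}

\emph{Step 3: decay of $Z$.} Fix a large time $t$ and take $\lambda=\lambda(t)$. We write $[s]:=|s|^{p/2}\,{\rm sgn}\,s$, and set $F:=[\min(\theta,1)]$. Over $E_i$, the function $\theta$ is the restriction to the graph of $z-\psi(y)-\lambda_i$, whose gradient in $\R^{n+1}$ is $X/h$. Hence $|\nabla\theta|\le|\nu-X|/h$. On $\{\theta<1\}$ we have $e^{kw}\le Ch$ by \eqref{Xpsi}. Since $S_\lambda$ is finite by Lemma \ref{lyap}, approximating $[\,\cdot\,]$ by Lipschitz functions we get $F\in H^1(\T^n)$ and
\begin{equation}\label{F}
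\int e^{(c+k)w}|\nabla F|^2dy\le CS_\lambda.
\end{equation}

Define $d\in\R^J$ by requiring that $[d_i]$ be the average of $F$ on $B_i$. By \eqref{conv} and \eqref{shift}, for large $t$ we have $|[d_i]|\le1/2$ and $\lambda+d\in[-1,1]^J$. Let
\[
f:=\min\big(2|F-[d_i]|,1\big)\ \text{ in }E_i,\qquad f:=1\ \text{ outside }E.
\]
As $f=1$ outside the compact set $\{\theta\le1\}\subset E$, we have $f\in H^1(\T^n)$. By \eqref{F}, the Poincar\'e inequality on each $B_i$ and Proposition \ref{poincare}, we obtain $\int e^{aw}f^2dy\le C(S_\lambda+\mc D)$. H\"older's inequality and $f\le1$ then give
\begin{equation}\label{holder}
\int e^{cw}f^2dy\le C(S_\lambda+\mc D)^{c/a}.
\end{equation}

For every $\eta>0$ there is $C_\eta$ such that
\[
|s-r|^p\le\eta|s|^p+C_\eta\big|[s]-[r]\big|^2\qquad\text{for all }s,r\in\R.
\]
Indeed, by homogeneity it is enough to consider $s^2+r^2=1$. There the last term vanishes only at $s=r$, and near these points the first term on the right suffices. Where $f<1$ we have $|\theta|<1$ and $f=2|[\theta]-[d_i]|$, and we apply this inequality with $s=\theta$, $r=d_i$. Where $f=1$ we use that $b$ is bounded. By \eqref{b} and the minimality of $\lambda$,
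\[
Y_\lambda\le Y_{\lambda+d}\le C\eta\,Y_\lambda+C_\eta\int e^{cw}f^2dy.
\]
We choose $\eta$ small, and use \eqref{holder} together with $\mc E\le C\mc E^{c/a}\le CS_\lambda^{c/a}$. This yields
\[
Z(t)\le C\big(S_{\lambda(t)}+\mc D\big)^{c/a}.
\]
The function $Z$ is locally Lipschitz continuous, and $Z'(t)=Z_\lambda'(t)|_{\lambda=\lambda(t)}$ wherever it is differentiable. By Lemma \ref{lyap}, $Z'\le-\delta Z^{a/c}$ for a.e. large $t$. As $a/c=1+\kappa/c$, we conclude that
\begin{equation}\label{decay}
Z(t)\le C\,t^{-c/\kappa}\le C\,t^{-p\gamma}.
\end{equation}

\emph{Step 4: proof of \eqref{inside}.} Let $U\Subset U_1\Subset E$. By \eqref{b}, \eqref{shift} and \eqref{decay},
\[
\|w(t,\cdot)-\psi\|_{L^p(U_1)}\le Ct^{-\gamma}.
\]
Since $w$ and $Dw$ are locally bounded in $E$, the interior estimates for quasilinear parabolic equations \cite{li} bound $w$ in $\mc C^{1+\alpha/2,2+\alpha}([t-1,t]\times\overline{U_1})$, uniformly for $t\ge3$. So $w-\psi$ solves there a homogeneous linear uniformly parabolic equation, with uniformly H\"older continuous coefficients. The local maximum principle and the interior Schauder estimates \cite{li} give
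\[
\|w(t,\cdot)-\psi\|_{\mc C^{2+\alpha}(\overline U)}\le C\sup_{s\in[t-1,t]}\|w(s,\cdot)-\psi\|_{L^p(U_1)}\le Ct^{-\gamma}.
\]

\emph{Step 5: proof of \eqref{outside}.} Let $\eta\ge0$ be a smooth function which vanishes on $E$ and equals $1$ near $\overline{U'}$. Since $b(\theta)=1/c$ outside $E$, from \eqref{om2} and \eqref{area} we get
\[
\left(\int\eta\,e^{cw}dy\right)^2\le\int_{\T^n\setminus E}\omega^2d\mu\int\eta^2d\mu\le CZ(t)\int\eta\,e^{cw}dy.
\]
By \eqref{sup} and \eqref{decay}, it follows that $e^{cw}\le CZ(t)\le Ct^{-\gamma}$ in $U'$.
\end{proof}

\begin{remark}\rm
By \eqref{conv}, $\max u(t,\cdot)-ct$ converges to $\max\psi$, and $u-ct\to-\infty$ uniformly on the closed set $\T^n\setminus E$. If $E=\T^n$, then $w$ is bounded and \eqref{holder} holds with exponent $1$. In this case the same proof gives exponential convergence.
\end{remark}

\section{Optimality of the results}\label{secopt}

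In the next example the leading wave is followed by a second wave with exactly the same speed, which is unbounded from above. The configuration is analogous to the stacked fronts of reaction-diffusion equations \cite{fm}.

\begin{theorem}\label{sharp}
Let $n\ge1$ and $\gamma\in(0,+\infty)$. There is $g\in\mc C^2(\T^n)$ with positive average such that $\gamma_*=\gamma$, $0\in E$ and $\overline E\ne\T^n$, and such that the solution with $u_0=0$ and its limit $\psi$ satisfy, for all $t\ge1$,
\[
\psi(0)-\big(u(t,0)-ct\big)\ge\delta\,t^{-\gamma},\qquad\min_{\T^n}u(t,\cdot)-ct\ge-C-\frac\gamma c\log t.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the forcing term.} The data will depend only on the first coordinate, which we call $y$. Choose $K,P>0$ with $P=(1+\gamma)K$ and $\pi/K+\pi/P=1$, and let $y_0:=\pi/(2K)$. Let $\Lambda$ be the even, $1$-periodic function given by
\[
\Lambda(y):=\frac{\cos(Ky)}K\ \text{ on }[0,y_0],\qquad\Lambda(y):=-\frac{\cos(P(\frac12-y))}P\ \text{ on }[y_0,\tfrac12].
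\]
Then $g:=KP\Lambda$ is of class $\mc C^{2,1}$, its Lipschitz constant is $L=KP$, and its average is $2(P/K-K/P)>0$.

Set $c:=P-K$ and $h:=\sqrt{1-\Lambda'^2}$. We have $h=K\Lambda$ where $\Lambda\ge0$, and $h=-P\Lambda$ where $\Lambda\le0$. In both cases
\begin{equation}\label{ode}
\Lambda''=ch-g.
\end{equation}
Thus $X=(-\Lambda'e_1,h)$ is as in Lemma \ref{calib}, with $\sigma\equiv0$. Hence $G\ge0$, and equality holds for $\Phi=\Lambda_+^\gamma$. So $c$ is the speed of Theorem \ref{known}, $k_*=K$, $\gamma_*=\gamma$ and $E\supseteq\{\Lambda>0\}$.

By \eqref{Xpsi}, $E$ does not meet $\{\Lambda=0\}$. On a component of $E$ contained in $\{\Lambda<0\}$ we would have $\psi=-P^{-1}\log|\Lambda|+{\rm const}$. This function is bounded below, contrary to Corollary \ref{limits}. Therefore $E=\{\Lambda>0\}$.

\emph{Step 2: a subsolution.} Given a function $\rho(t)\in(0,1]$, define $\uw(t,y)$ implicitly by
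\[
\Lambda(y)=A-B,\qquad A:=e^{K\uw},\qquad B:=\rho\,e^{-P\uw}.
\]
Since $AB^{K/P}=\rho^{K/P}\le1$ and $A-B$ is bounded, we have $A,B\le C$ and $AB\le C\rho^{K/P}$. Let $r:=KA+PB$ and $N:=\sqrt{r^2+\Lambda'^2}$. Then $\uw_y=\Lambda'/r$ and $r\uw_t=B\rho'/\rho$. One checks, separately for $A\ge B$ and for $A\le B$, that
\begin{gather*}
r-h=(K+P)\min(A,B),\qquad N^2-1=r^2-h^2,\\
K^2A-P^2B=g-cr.
\end{gather*}
In particular $N\ge1$ and $r\uw_{yy}=\Lambda''-(g-cr)\Lambda'^2/r^2$. Using \eqref{ode} and $N^{-2}\le2/(N+1)$, we find
\begin{align*}
\mc N&:=r\left(\frac{\uw_{yy}}{1+\uw_y^2}+g\sqrt{1+\uw_y^2}-c\right)=g\,(N-1)-c\,(r-h)\frac{r^2}{N^2}\\
&\ge\frac{r-h}{N+1}\,\big(g(r+h)-2cr^2\big).
\end{align*}
The last factor equals $2K^3A^2+O(AB)$ if $A\ge B$, and is $O(B^2)$ if $A\le B$. In both cases
\[
\mc N\ge-CAB^2\ge-C_0\,\rho^{K/P}B,
\]
with $C_0$ depending only on $K$ and $P$. We choose $\rho(t):=(1+C_0Kt/P)^{-P/K}$, so that $\rho'/\rho=-C_0\rho^{K/P}$. Then $\uw+ct$ is a subsolution to \eqref{flow}, and $w\ge\uw-C$ by comparison. Since $B\le C$ everywhere and $A=B$ at $y_0$, for $t\ge1$ we obtain
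\begin{equation}\label{lower}
w\ge-C-\frac{\log t}K,\qquad e^{(K+P)w(t,y_0)}\ge\delta\,t^{-1-\gamma}.
\end{equation}
As $1/K=\gamma/c$, this proves the second inequality in the statement.

\emph{Step 3: the speed of the tip.} By symmetry, $q:=w_y$ vanishes on the parabolic boundary of $(0,+\infty)\times(0,\frac12)$. It solves
\[
q_t=(\arctan q)_{yy}+\big(g\sqrt{1+q^2}\big)_y.
\]
Since $g'\le0$ on $(0,\frac12)$, comparison gives first $q\le0$, and then $q(t+s,\cdot)\le q(t,\cdot)$ for $s>0$. So both $w$ and $w_t$ are nonincreasing in $y$ on $[0,\frac12]$.

Fix $t\ge1$, and let $\eta\in(0,1]$ satisfy $\eta\ge w_t(t,0)$. On $[0,y_0)$, where $h=\cos(Ky)$, let $\xi:=\omega w_y\in[-1,0]$ and $d:=\xi-\Lambda'$. By concavity,
\[
\omega=\sqrt{1-\xi^2}\le h+d\tan(Ky).
\]
The equation for $w$ and \eqref{ode} then give
\[
d'=\omega w_t+c(\omega-h)\le\eta+c\,d\tan(Ky),\qquad d(0)=0.
\]
Hence $(h^\gamma d)'\le\eta$, and $d\le\eta h^{-\gamma}$. It follows that $\omega\le h+\eta h^{-1-\gamma}$, so that $1/\omega\ge1/h-\eta h^{-3-\gamma}$ and
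\[
w_y=\frac\xi\omega\le\frac{\Lambda'}h+2\eta\,h^{-3-\gamma}.
\]
We integrate up to the point $y_\eta\in[0,y_0)$ where $h^{2+\gamma}=\eta$. Since $h$ is comparable to $y_0-y$, the last term contributes at most a constant. Therefore
\[
w(t,y_0)\le w(t,y_\eta)\le w(t,0)+\frac{\log h(y_\eta)}K+C\le\frac{\log\eta}{K+P}+C,
\]
where we used Proposition \ref{bounded}. By \eqref{lower}, every such $\eta$ satisfies $\eta\ge\delta t^{-1-\gamma}$. Thus $w_t(t,0)\ge\delta t^{-1-\gamma}$, and integrating over $(t,+\infty)$ completes the proof.
\end{proof}

\begin{remark}\label{border}\rm
Theorem \ref{main} does not extend to the case of equality in \eqref{gcond}. Let $g=2\pi\cos(2\pi y_1)$, which is the divergence of $\sin(2\pi y_1)e_1$. Then $\int_Ag\,dy\le\Per(A,\T^n)$ for every $A$, with equality for $A=\{|y_1|<1/4\}$. We use the ansatz of the well-known hairclip solution to the curve shortening flow. A direct computation shows that the solution with $u_0=0$ is given by
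\[
\sinh(2\pi u)=s(t)\cos(2\pi y_1),\qquad s'=4\pi^2\big(\sqrt{1+s^2}-s\big),\quad s(0)=0.
\]
Since $s(t)\sim2\pi\sqrt t$, we get $\max u(t,\cdot)=\frac1{4\pi}\log t+O(1)$. So $\max u(t,\cdot)-ct$ is unbounded for every $c\in\R$.
\end{remark}

\end{document}
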